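\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\GG}{\mathbb G}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\va}{va}
\let\eps=\varepsilon
\let\rho=\varrho
\let\phi=\varphi

\title{Ramsey thresholds of randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

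\begin{document}

\begin{abstract}
Krivelevich, Sudakov, and Tetali asked how many random edges must be added to a dense graph so that every red/blue edge colouring yields a red copy of~$H$ or a blue copy of~$F$. We give a formula for the threshold whenever $H$ and $F$ contain cycles and lie outside an explicit class of graphs of chromatic number three or four. No balancedness assumption is needed. The clique $K_4$ belongs to the excluded class. We determine the threshold for $(K_t,K_4)$ separately for all $t\geq 5$, which settles the last open case for cliques and initial graphs of density at most~$1/2$. The main tool is a \emph{tuple lemma} for random graphs. It finds a monochromatic copy lying in many members of a family of large vertex sets, even if that family depends on the colouring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ramsey properties of random and randomly perturbed graphs}
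A \emph{randomly perturbed graph} is the union $G\cup\GG(n,p)$ of a given graph $G$ on $[n]$, called the \emph{seed}, and a binomial random graph on the same vertex set. We study Ramsey properties in this model, which goes back to Bohman, Frieze, and Martin~\cite{BFM}. A \emph{colouring} always means a red/blue colouring of edges, and
\[
	\Gamma\longrightarrow(H,F)
\]
means that every colouring of $\Gamma$ contains a red copy of $H$ or a blue copy of $F$. The density of the seed is $e(G)/\binom n2$. We call $\hat p=\hat p(n)$ a \emph{threshold for $(H,F)$ at density~$d$} if the following two statements hold, where a.a.s.\ means with probability tending to one.
\begin{description}
	\item[$1$-statement] If $p\gg\hat p$, then for every sequence of seeds $G_n$ of density at least $d$, a.a.s.\ $G_n\cup\GG(n,p)\longrightarrow(H,F)$.
	\item[$0$-statement] If $p\ll\hat p$, then for some sequence of seeds $G_n$ of density at least $d$, a.a.s.\ $G_n\cup\GG(n,p)\not\longrightarrow(H,F)$.
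\end{description}

The problem of finding this threshold was raised by Krivelevich, Sudakov, and Tetali~\cite{KST}, who solved it for $(K_t,K_3)$ and $d\leq 1/2$. For the same densities, Das and Treglown~\cite{DT} solved it for $(K_t,K_s)$ with $t\geq s\geq 5$, for pairs of cycles, and for cliques versus odd cycles. Powierski~\cite{Pow} independently treated odd $s=t$ and supplied the $0$-statement for $(K_4,K_4)$. Heath and McGinnis~\cite{HM} sharpened the results of~\cite{DT} for denser seeds and covered further pairs, subject to several conditions on balancedness and on the densities of vertex-deleted subgraphs. Aigner-Horev, Hefetz, and Schacht~\cite{AHS} proved an analogous $1$-statement for $3$-uniform expanded cliques. For vertex colourings the problem was solved in full by Calbet, Falgas-Ravry, and Hyde~\cite{CFH}, following Das, Morris, and Treglown~\cite{DMT}.

For edge colourings, these works leave open both the case of general graphs and one family of pairs of cliques, namely $(K_t,K_4)$ with $t\geq5$. For the latter, Das and Treglown~\cite{DT} placed the threshold between
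\begin{equation}\label{eq:DT}
	n^{-2t/(t(t-1)+\lceil t/2\rceil)}\qquad\text{and}\qquad n^{-2/t}\,.
\end{equation}

Without a seed the picture is much more complete. The symmetric case is the theorem of R\"odl and Ruci\'nski~\cite{RR}, and the asymmetric threshold was conjectured by Kohayakawa and Kreuter~\cite{KK}. Mousset, Nenadov, and Samotij~\cite{MNS} proved the $1$-statement of this conjecture. Its $0$-statement was reduced to a deterministic problem in~\cite{BHH,KSW} and then proved by Christoph, Martinsson, Steiner, and Wigderson~\cite{CMSW}. The extension to finite families of graphs was completed by Yancey~\cite{Yan}.

\subsection{Main results}
We need the usual density parameters
\[
	m(H)=\max_{\substack{J\subseteq H\\ v(J)\geq1}}\frac{e(J)}{v(J)}\,,\qquad
	m_1(H)=\max_{\substack{J\subseteq H\\ v(J)\geq2}}\frac{e(J)}{v(J)-1}\,,\qquad
	m_2(H)=\max_{\substack{J\subseteq H\\ e(J)\geq1}}\frac{e(J)-1}{v(J)-2}\,,
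\]
where the last fraction is read as $1/2$ for $J=K_2$, and all three parameters are $0$ if $H$ has no edges. For $m_2(H)\geq m_2(F)>0$ the asymmetric density is
\begin{equation}\label{eq:asym}
	m_2(H,F)=m_2(F,H)=\max\left\{\frac{e(J)}{v(J)-2+1/m_2(F)}\colon J\subseteq H\ \text{and}\ e(J)\geq1\right\}.
\end{equation}
We set $m_2(H,F)=0$ if one of the two graphs has no edges.

If the seed is complete $\ell$-partite and entirely blue, then a blue copy of $F$ can be assembled from $\ell$ blue pieces, one in each class. This suggests the parameters
\[
	\rho_\ell(H,F)=\min_{V_1,\dots,V_\ell}\ \max_{i\in[\ell]}\ m_2\big(H,F[V_i]\big)
	\qquad\text{and}\qquad
	M_\ell(H,F)=\max\big\{\rho_\ell(H,F),\rho_\ell(F,H)\big\}\,,
\]
where the minimum runs over the partitions of $V(F)$ into $\ell$ possibly empty sets.

The \emph{vertex arboricity} $\va(F)$ is the least number of sets, each inducing a forest, into which $V(F)$ can be partitioned. A graph is \emph{$(1,0)$-colourable} if its vertex set splits into a set inducing maximum degree at most one and an independent set. We call $F$ \emph{exceptional} if $\va(F)\leq2$ and $F$ is not $(1,0)$-colourable. Exceptional graphs have chromatic number three or four.

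\begin{theorem}[Main result]\label{thm:main}
	Let $H$ and $F$ be graphs which contain cycles, are not exceptional, and are not both bipartite. Then for every $d\in(0,1/2]$ the function $n^{-1/M_2(H,F)}$ is a threshold for $(H,F)$ at density $d$.
\end{theorem}

If both graphs are bipartite, then every large dense seed is already Ramsey. Theorem~\ref{thm:main} applies, for instance, to all pairs of graphs of chromatic number at least five. For denser seeds we prove the following, which covers all pairs of graphs of chromatic number greater than $2\ell$.

\begin{theorem}\label{thm:dense}
	Let $\ell\geq2$ and $1-\frac1{\ell-1}<d\leq1-\frac1\ell$. If $\va(H)>\ell$ and $\va(F)>\ell$, then $n^{-1/M_\ell(H,F)}$ is a threshold for $(H,F)$ at density $d$.
\end{theorem}

Some exceptions in Theorem~\ref{thm:main} are necessary. The graph $K_4$ is exceptional, and for $(K_t,K_4)$ we obtain a formula of a different kind.

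\begin{theorem}\label{thm:K4}
	Let $t\geq5$ and $d\in(0,1/2]$. Then $n^{-1/M}$ is a threshold for $(K_t,K_4)$ at density $d$, where
	\[
		M=\frac{t-1}{2}+\frac{m_2(K_{\lceil t/2\rceil},K_3)}{t}\,.
	\]
\end{theorem}

For $t=5$, $6$, and $7$ the thresholds are $n^{-5/12}$, $n^{-6/17}$, and $n^{-35/117}$. Neither bound in~\eqref{eq:DT} is attained for any $t\geq5$. The exponent is the one at which a set containing one vertex from each copy of $K_t$ becomes large enough to span a random graph that is Ramsey for $(K_{\lceil t/2\rceil},K_3)$.

\subsection{A tuple lemma for random graphs}
The arguments in~\cite{AHS,DT,HM} find a monochromatic copy whose vertices have a large joint neighbourhood, or joint link, in the \emph{uncoloured} seed. The tuples for which this fails are known before the random edges are exposed, and they can be avoided. The colours of the seed edges must then be controlled separately, using special features of $H$ and~$F$.

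We work directly with \emph{monochromatic} neighbourhoods in the seed. These depend on the colouring, and hence on the random graph. The following proposition allows for such dependence.

\begin{proposition}[Tuple lemma]\label{prop:tuple}
	For all graphs $H$ and $F$ of maximum degree at least two and all $\eps,\eta\in(0,1)$, there are $c,C>0$ such that the following holds for sufficiently large $n$ and $p\geq Cn^{-1/m_2(H,F)}$, with probability at least $1-\eta$.

	For every colouring of $\GG(n,p)$ and every finite non-empty family $(U_y)_{y\in Y}$ of subsets of $[n]$ of size at least $\eps n$, there is a red copy of $H$ or a blue copy of $F$ whose vertex set is contained in $U_y$ for at least $c|Y|$ indices $y\in Y$.
\end{proposition}

The proof combines hypergraph containers~\cite{BMS,ST} with the inequalities of Janson and Harris, following the scheme of Nenadov and Steger~\cite{NSt} and its asymmetric versions~\cite{GNPSST,MNS}. We apply it to a random subfamily of the copies of $H$. This thinning takes the place of the random typing of edges in~\cite{MNS}, and it yields the counts needed for the conclusion. No regularity lemma is used.

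\subsection*{Organisation}
Section~\ref{sec:pre} contains the quoted results and some elementary facts. In Section~\ref{sec:mono} we deduce the three theorems from Proposition~\ref{prop:tuple}, which is proved in Section~\ref{sec:tuple}. Section~\ref{sec:conc} discusses the cases that remain open.

\section{Preliminaries}\label{sec:pre}

\subsection{Densities}
For a graph $H$ of maximum degree at least two, set $H^*=H$. Otherwise, let $H^*$ be the disjoint union of $H$ and a path with two edges. Thus $H\subseteq H^*$ and $m_2(H^*)=\max\{1,m_2(H)\}$. We write
\[
	m_2^*(H,F)=m_2(H^*,F^*)\,.
\]

\begin{fact}\label{fact:dens}
	The following statements hold for all graphs $H$ and $F$.
	\begin{enumerate}[(a)]
		\item\label{d:a} We have $m(H)\leq m_1(H)\leq m(H)+\frac12$ and $m_2(H)\leq m(H)+1$.
		\item\label{d:b} If both graphs have edges, then $m_2(H,F)$ lies between $m_2(H)$ and $m_2(F)$.
		\item\label{d:c} If $F$ is a forest, then $m_2^*(H,F)=\max\{1,m_1(H)\}$.
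		\item\label{d:d} Let $H$ contain a cycle. Then $m_2(H,F)$ equals $m(H)$ if $F$ has maximum degree one, equals $m_1(H)$ if $F$ is a forest of larger maximum degree, and exceeds $m_1(H)$ if $F$ contains a cycle.
		\item\label{d:e} If $H$ contains a cycle and $\va(F)>\ell$, then $\rho_\ell(H,F)>m_1(H)$, and $V(F)$ has a partition $V_1,\dots,V_\ell$ with $m_2^*(H,F[V_i])\leq\rho_\ell(H,F)$ for all $i\in[\ell]$.
	\end{enumerate}
\end{fact}

\begin{proof}
	For $e\leq\binom v2$ we have $\frac e{v-1}-\frac ev\leq\frac12$ if $v\geq2$, and $\frac{e-1}{v-2}-\frac ev=\frac{2e-v}{v(v-2)}\leq1$ if $v\geq 3$. This gives~\ref{d:a}. For~\ref{d:b}, take $J=K_2$ in~\eqref{eq:asym} for the lower bound, and use $e(J)\leq m_2(H)(v(J)-2)+1$ for the upper bound.

	Graphs of maximum degree one have $m_2=1/2$, forests of larger maximum degree have $m_2=1$, and graphs with a cycle have $m_2>1$. Substituting into~\eqref{eq:asym} gives~\ref{d:c}, and also~\ref{d:d} when $m_2(F)\leq m_2(H)$. In the remaining case of~\ref{d:d} we have $m_2(H,F)\geq m_2(H)=m_2(H,H)>m_1(H)$.

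	In~\ref{d:e}, every partition has a class inducing a cycle, so the first assertion follows from~\ref{d:d}. For the second, take an optimal partition and apply~\ref{d:c} to the classes that induce forests.
\end{proof}

Nadara and Smulewicz~\cite{NSm} proved that for every positive integer $k\leq2m(H)$ there is a set $S\subseteq V(H)$ such that $H[S]$ is $(k-1)$-degenerate and $m(H-S)\leq m(H)-k/2$. The cases $k=1$ and $k=2$, together with Fact~\ref{fact:dens}\ref{d:a}, give the following.

\begin{lemma}\label{lem:NS}
	Every graph $H$ with a cycle has an independent set $I_H$ and a set $S_H$ inducing a forest such that $m_1(H-I_H)\leq m(H)$ and $m_2(H-S_H)\leq m(H)$.\qed
\end{lemma}

We also record a consequence of double counting.

\begin{fact}\label{fact:avg}
	Let $(U_y)_{y\in Y}$ be subsets of a finite set $X$, each of size at least $\eps|X|$, and let $W\subseteq X$ satisfy $|W|\leq\eps|X|/2$. Then some element of $X\setminus W$ lies in $U_y$ for at least $\eps|Y|/2$ indices $y$.\qed
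\end{fact}

\subsection{Random graphs and containers}
We use two standard inequalities for a random subset of a finite set whose elements are included independently, possibly with different probabilities (see~\cite[Section~2.2]{JLR}). Harris's inequality says that an increasing and a decreasing event are negatively correlated. For Janson's inequality, let $X$ count the members of a given set family that are contained in the random subset. Let $\mu=\Ex X$, and let $\Delta$ be the expected number of ordered pairs of distinct intersecting members that are both contained in it. Then
\begin{equation}\label{eq:Janson}
	\Pr(X\leq\mu/2)\leq\exp\Big(-\frac{\mu^2}{8(\mu+\Delta)}\Big)\,.
\end{equation}

The next theorem is a special case of the $0$-statement of the Kohayakawa--Kreuter conjecture for families.

\begin{theorem}[\cite{KS,KSW,Yan}]\label{thm:KK}
	Let $H$ be a graph and let $\cF$ be a finite non-empty family of graphs, where $H$ and all members of $\cF$ contain cycles. If $p\ll n^{-1/m_2(H,J)}$ for every $J\in\cF$, then a.a.s.\ $\GG(n,p)$ has a colouring with no red copy of $H$ and no blue copy of a member of $\cF$.\qed
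\end{theorem}

The recent preprint~\cite{Yan} is needed only if $|\cF|\geq2$ and one of the graphs involved has $m_2\leq 11/5$; the other cases are in~\cite{CMSW,KS,KSW}. For Theorem~\ref{thm:K4} we need only the case of two cliques~\cite{MSSS,RR}.

Finally, we use the container theorem of Saxton and Thomason for graphs with few copies of $F$~\cite[Theorem~9.2]{ST}.

\begin{theorem}[Container theorem]\label{thm:cont}
	For every graph $F$ of maximum degree at least two and every $\xi>0$, there are $\zeta>0$ and an integer $L$ such that the following holds for sufficiently large $n$ and $q=n^{-1/m_2(F)}$. There is a set $\cT$ of sequences of edge sets of $K_n$, and a graph $C(T)\subseteq K_n$ for every $T\in\cT$, such that
	\begin{enumerate}[(a)]
		\item every $T\in\cT$ consists of at most $L$ sets, of total size at most $Lqn^2$;
		\item every graph $C(T)$ contains at most $\xi n^{v(F)}$ copies of $F$;
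		\item for every $B\subseteq K_n$ with at most $\zeta n^{v(F)}q^{e(F)}$ copies of $F$, there is a sequence $T\in\cT$ of subsets of $E(B)$ with $B\subseteq C(T)$.\qed
	\end{enumerate}
\end{theorem}

\section{Monochromatic copies in perturbed graphs}\label{sec:mono}

\subsection{Properties of randomly perturbed graphs}
Let $\cP$ be a set of ordered pairs of graphs. A set of vertices in a coloured graph is \emph{$\cP$-rich} if, for every $(H,F)\in\cP$, it contains the vertex set of a red copy of $H$ or of a blue copy of $F$. Iterating the tuple lemma shows that every dense subset of a product contains a product of rich sets.

\begin{lemma}[Product lemma]\label{lem:product}
	Fix integers $k,w\geq1$, a real $\eps\in(0,1)$, and finite sets $\cP_1,\dots,\cP_k$ of pairs of graphs. For $i\in[k]$, let $X_i=X_i(n)$ be a set with $|X_i|\to\infty$, and let $\Phi_i$ be a set of at most $w$ injections from $X_i$ to $[n]$. Suppose that $p\gg|X_i|^{-1/m_2^*(H,F)}$ for all $i\in[k]$ and $(H,F)\in\cP_i$. Then a.a.s.\ the following holds.

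	For every colouring of $\GG(n,p)$ and every $\cK\subseteq X_1\times\dots\times X_k$ of density at least~$\eps$, there are sets $W_i\subseteq X_i$ of size at least $w$ such that $W_1\times\dots\times W_k\subseteq\cK$ and $\phi(W_i)$ is $\cP_i$-rich for all $i\in[k]$ and $\phi\in\Phi_i$.
\end{lemma}

\begin{proof}
	Fix $\eta\in(0,1)$, and put $s=1+w\sum_i|\cP_i|$ and $\eps_1=\eps$. Given $\eps_i$, let $c_i\in(0,1]$ be a constant for which Proposition~\ref{prop:tuple} holds with $\eps_i/2$, $\eta/s$, and $(H^*,F^*)$ for every $(H,F)\in\cP_i$. Then set
	\[
		\eps_{i+1}=\frac{\eps_i}2\Big(\frac{\eps_i}4\Big)^wc_i^s\,.
	\]
	Each set $\phi(X_i)$ induces a random graph $\GG(|X_i|,p)$. So for large $n$, with probability at least $1-\eta$, the conclusion of Proposition~\ref{prop:tuple} holds with these parameters for all $i\in[k]$, $\phi\in\Phi_i$, and $(H,F)\in\cP_i$. As $\eta$ is arbitrary, it suffices to derive the assertion from this event.

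	Fix a colouring and a set $\cK$. Suppose that $W_1,\dots,W_{i-1}$ have been chosen so that
	\[
		\cK_i=\big\{u\in X_i\times\dots\times X_k\colon W_1\times\dots\times W_{i-1}\times\{u\}\subseteq\cK\big\}
	\]
	has density at least $\eps_i$. This holds for $i=1$. For $y\in X_{i+1}\times\dots\times X_k$, let $U_y=\{x\in X_i\colon(x,y)\in\cK_i\}$, where an empty product is a set with one element. The set $Y$ of those $y$ with $|U_y|\geq\eps_i|X_i|/2$ has density at least $\eps_i/2$.

	We build $W_i$ in steps, and after each step we retain only those $y\in Y$ with $W_i\subseteq U_y$. First, we add $w$ distinct elements by Fact~\ref{fact:avg}, each time retaining at least an $(\eps_i/4)$-fraction of the indices. Then, for each $\phi\in\Phi_i$ and $(H,F)\in\cP_i$ in turn, we apply the conclusion of the tuple lemma to the sets $\phi(U_y)$ with $y$ still retained. We add the preimage of the resulting copy to $W_i$ and retain at least a $c_i$-fraction of the indices. In the end $\cK_{i+1}$ has density at least $\eps_{i+1}$. In particular, $\cK_{k+1}$ is non-empty, which means that $W_1\times\dots\times W_k\subseteq\cK$.
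\end{proof}

For Theorems~\ref{thm:main} and~\ref{thm:K4} we also have to follow the vertices that lie in copies of a given graph $Z$, of which there may be only $o(n)$. As in Kreuter's work on vertex colourings~\cite{Kr}, we first expose disjoint copies of $Z$ and then a fresh random graph on their vertices.

\begin{proposition}\label{prop:structure}
	Fix $d\in(0,1)$, an integer $w\geq1$, a graph $Z$ with at least one edge, and finite sets $\cP$ and $\cP'$ of pairs of graphs. Suppose that $p=p(n)$ and the integer $N=N(n)\to\infty$ satisfy
	\begin{enumerate}[(i)]
		\item\label{s:i} $N\ll n^{v(J)}p^{e(J)}$ for every $J\subseteq Z$ with $v(J)\geq1$,
		\item\label{s:ii} $p\gg n^{-1/m_2^*(H,F)}$ for $(H,F)\in\cP$, and $p\gg N^{-1/m_2^*(H,F)}$ for $(H,F)\in\cP'$.
	\end{enumerate}
	Let $G$ be a seed of density at least $d$. Then a.a.s.\ for every colouring of $G\cup\GG(n,p)$ there are \emph{left} sets $X$ and $(X_a)_{a\in V(Z)}$ and \emph{right} sets $Y$ and $(Y_a)_{a\in V(Z)}$, each with at least $w$ vertices, such that the following holds.
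	\begin{enumerate}[label=\textup{(P.\arabic*)}]
		\item\label{P1} Every left set is disjoint from every right set and is joined to it by a monochromatic complete bipartite graph.
		\item\label{P2} The sets $X$ and $Y$ are $\cP$-rich, and all sets $X_a$ and $Y_a$ are $\cP'$-rich.
		\item\label{P3} There is a family of vertex-disjoint, identically coloured copies of $Z$ such that each $X_a$ consists of the vertices that play the role of $a$ in them. The same holds for the sets $Y_a$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Couple $\GG(n,p)$ so that it contains two independent copies $R_1$ and $R_2$ of $\GG(n,p/2)$.

	We first note that a.a.s.\ $R_1$ contains $N$ vertex-disjoint copies of $Z$. Mark the copies of $Z$ in $K_n$ independently, with a probability chosen so that the expected number of marked copies in $R_1$ is $3N$. By~\ref{s:i} this is possible, and the expected number of pairs of marked copies in $R_1$ that share a vertex is
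	\[
		\sum_{J\subseteq Z,\ v(J)\geq1}O\Big(\frac{N^2}{n^{v(J)}p^{e(J)}}\Big)=o(N)\,.
	\]
	By the inequalities of Chebyshev and Markov, a.a.s.\ $R_1$ contains at least $2N$ marked copies, of which at most $N$ meet another one.

	Condition on the existence of $N$ disjoint copies. Choose uniformly at random a sequence $z_1,\dots,z_N$ of embeddings of $Z$ into $R_1$ with disjoint images. Its distribution is invariant under permutations of $[n]$, so $(i,a)\mapsto z_i(a)$ is a uniformly random injection from $[N]\times V(Z)$ to $[n]$. Call $(x,i,y,j)\in[n]\times[N]\times[n]\times[N]$ \emph{joined} if every vertex of $\{x\}\cup z_i(V(Z))$ is adjacent in $G$ to every vertex of $\{y\}\cup z_j(V(Z))$.

	Put $h=v(Z)+1$, and let $\pi$ be the probability that a uniformly random map from $V(K_{h,h})$ to $[n]$ is a homomorphism into $G$. Two applications of Jensen's inequality give $\pi\geq(2e(G)/n^2)^{h^2}\geq d^{h^2}-o(1)$. Let $\pi_{ij}$ be the proportion of pairs $(x,y)$ for which $(x,i,y,j)$ is joined. For distinct $i,j,i',j'$ we have $\Ex\pi_{ij}=\pi+o(1)$ and $\Ex(\pi_{ij}\pi_{i'j'})=\pi^2+o(1)$. Since $N\to\infty$, Chebyshev's inequality shows that a.a.s.\ the joined quadruples have density at least $d^{h^2}/2$. Fix $R_1$ and $z_1,\dots,z_N$ with this property.

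	Given a colouring, the \emph{pattern} of a joined quadruple $(x,i,y,j)$ lists the colours of its $h^2$ joining pairs and the colours of $z_i(f)$ and $z_j(f)$ for all $f\in E(Z)$. For every colouring, the set $\cK$ of joined quadruples with the most frequent pattern has density at least $\eps=d^{h^2}2^{-h^2-2e(Z)-1}$.

	Now apply Lemma~\ref{lem:product} to $R_2$ and $[n]\times[N]\times[n]\times[N]$, with $\max\{w,v(Z)\}$ in place of $w$. In the first and third coordinates use $\cP$ and the identity map. In the second and fourth use $\cP'$ and the maps $i\mapsto z_i(a)$ for $a\in V(Z)$. This is allowed by~\ref{s:ii}. A.a.s.\ we obtain for every colouring a product $X\times A\times Y\times B\subseteq\cK$ as in that lemma. The sets $X$, $Y$, $X_a=\{z_i(a)\colon i\in A\}$, and $Y_a=\{z_j(a)\colon j\in B\}$ have the required properties.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dense}}
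Let $T_\ell(n)$ be the balanced complete $\ell$-partite graph on $[n]$, which has density at least $1-1/\ell$. The $0$-statements use the construction from~\cite{DT,KST}, in which this seed is monochromatic.

\begin{lemma}\label{lem:zero}
	Let $H$ contain a cycle. Then a.a.s.\ $T_\ell(n)\cup\GG(n,p)\not\longrightarrow(H,F)$ if
	\begin{enumerate}[(a)]
		\item\label{z:a} $\chi(F)>\ell$ and $p\ll n^{-1/m(H)}$, or
		\item\label{z:b} $\va(F)>\ell$ and $p\ll n^{-1/\rho_\ell(H,F)}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	In case~\ref{z:a}, a.a.s.\ $\GG(n,p)$ contains no copy of $H$. Colour the seed blue and all other edges red.

	In case~\ref{z:b}, let $\cF$ be the family of subgraphs $J\subseteq F$ with $m_2(H,J)\geq\rho_\ell(H,F)$. By Fact~\ref{fact:dens}\ref{d:d} and~\ref{d:e}, all members of $\cF$ contain cycles. Colour $\GG(n,p)$ as in Theorem~\ref{thm:KK}, and then make all edges of the seed blue. There is no red copy of $H$. The classes of the seed would split a blue copy of $F$ into $\ell$ pieces, one of which belongs to $\cF$ by the definition of $\rho_\ell(H,F)$. This piece would already be blue in the colouring of $\GG(n,p)$, which is impossible.
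\end{proof}

For the $1$-statements, let $\cP(H,F,M)$ denote the set of all pairs $(H',F')$ with $H'\subseteq H$, $F'\subseteq F$, and $m_2^*(H',F')\leq M$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $M=M_2(H,F)$. By Fact~\ref{fact:dens}\ref{d:d},
	\begin{equation}\label{eq:rho}
		\rho_2(H,F)\geq m(H)\geq1\quad\text{if $F$ is not bipartite,}
	\end{equation}
	and $\rho_2(H,F)=m(H)$ if in addition $F$ is $(1,0)$-colourable. For bipartite $F$ we have $\rho_2(H,F)=0$. The same holds with $H$ and $F$ interchanged, and hence $M\geq1$.

	For the $0$-statement we may assume by symmetry that $M=\rho_2(H,F)$, so that $F$ is not bipartite. If $F$ is $(1,0)$-colourable, then Lemma~\ref{lem:zero}\ref{z:a} applies. Otherwise $\va(F)>2$, since $F$ is not exceptional, and Lemma~\ref{lem:zero}\ref{z:b} applies.

	For the $1$-statement let $p\gg n^{-1/M}$. Let $Z$ be the disjoint union of a copy of~$H$, included if $F$ is not bipartite, and a copy of $F$, included if $H$ is not bipartite. By~\eqref{eq:rho} we have $m(Z)\leq M$, so assumption~\ref{s:i} of Proposition~\ref{prop:structure} holds if $N$ tends to infinity slowly enough. Apply that proposition with $w=v(H)+v(F)$, $\cP=\cP(H,F,M)$, and $\cP'=\varnothing$. Suppose that its conclusion holds and that some colouring has no red $H$ and no blue $F$. Take the sets provided for this colouring. The setting is symmetric in the two colours, so we may assume that $X$ and $Y$ are joined in blue. Then $F$ is not bipartite.

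	Suppose first that $\va(F)>2$, and let $V_1,V_2$ be the partition from Fact~\ref{fact:dens}\ref{d:e}. Both pairs $(H,F[V_i])$ lie in $\cP$. By~\ref{P2} there is a blue $F[V_1]$ in $X$ and a blue $F[V_2]$ in $Y$. Together they give a blue $F$, a contradiction.

	Hence $F$ is $(1,0)$-colourable. Let $F'$ be a graph of maximum degree one obtained from $F$ by deleting an independent set. Since $Z$ contains $H$, some edge $aa'$ of $Z$ is blue in the left family of copies from~\ref{P3}. Thus there is a blue matching of size at least $w$ between $X_a$ and $X_{a'}$. If both sets were joined to $Y$ in blue, we would have a blue $F$. So we may assume that $X_a$ is joined to $Y$ in red.

	By Fact~\ref{fact:dens}\ref{d:c}, Lemma~\ref{lem:NS}, and~\eqref{eq:rho},
	\[
		m_2^*(H-I_H,F')=\max\{1,m_1(H-I_H)\}\leq m(H)\leq M\,.
	\]
	Therefore $Y$ contains a red $H-I_H$ or a blue $F'$. The former extends to a red $H$ using vertices of $X_a$, and the latter extends to a blue $F$ using vertices of $X$. Both are contradictions.
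\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
	The $0$-statement follows from Lemma~\ref{lem:zero}\ref{z:b}, after interchanging $H$ and $F$ if necessary. For the $1$-statement let $M=M_\ell(H,F)$ and $p\gg n^{-1/M}$. By Fact~\ref{fact:dens}\ref{d:e} we have $M>\max\{m_1(H),m_1(F)\}$.

	Since $d>1-1/(\ell-1)$, the supersaturation theorem~\cite{ES} gives $\Omega(n^\ell)$ ordered copies of $K_\ell$ in the seed. Under any colouring, at least a $2^{-\binom\ell2}$-fraction of them are coloured identically. Apply Lemma~\ref{lem:product} with $k=\ell$, and with $X_i=[n]$, the identity map, and $\cP_i=\cP(H,F,M)$ for all $i$. A.a.s.\ every colouring then admits disjoint $\cP(H,F,M)$-rich sets $W_1,\dots,W_\ell$, any two of which are joined by a monochromatic complete bipartite graph.

	Suppose that such a colouring has no red $H$ and no blue $F$. By Fact~\ref{fact:dens}\ref{d:b} and~\ref{d:c} and Lemma~\ref{lem:NS}, the three pairs
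	\[
		\big(H[S_H],F\big)\,,\qquad\big(H,F[S_F]\big)\,,\qquad\text{and}\qquad\big(H-S_H,F-S_F\big)
	\]
	belong to $\cP(H,F,M)$. Hence every $W_i$ contains a red $H[S_H]$ and a blue $F[S_F]$, and it also contains a red $H-S_H$ or a blue $F-S_F$. If $W_i$ contains a red $H-S_H$, then it is joined in blue to every other $W_j$, as otherwise there is a red $H$. Similarly, if it contains a blue $F-S_F$, then it is joined in red to every other $W_j$.

	So for each $i$ all bipartite graphs at $W_i$ have the same colour. It follows that all $\binom\ell2$ of them have the same colour, say blue. Let $V_1,\dots,V_\ell$ be the partition of $V(F)$ from Fact~\ref{fact:dens}\ref{d:e}. Every $W_i$ contains a blue $F[V_i]$, and these copies combine to a blue~$F$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K4}}
Throughout this subsection we set
\[
	r=\lceil t/2\rceil\,,\qquad
	\gamma=m_2(K_r,K_3)=\frac{r(r-1)}{2r-3}\,,\qquad
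	M=\frac{t-1}2+\frac\gamma t\,,\qquad
	\beta=\frac\gamma M\,,
\]
and $N=\lceil n^\beta\rceil$. Since $t\geq5$, we have $2\leq\gamma\leq(r+1)/2\leq(t-1)/2$. Thus $0<\beta<1$, and
\begin{equation}\label{eq:scale}
	N^{-1/\gamma}=(1+o(1))\,n^{-1/M}\,.
\end{equation}
The function $g(j)=j-\binom j2/M$ is concave, with $g(1)=1$ and $g(t)=\beta$.

\begin{proof}[Proof of the $1$-statement]
	Let $p\gg n^{-1/M}$. We apply Proposition~\ref{prop:structure} with $Z=K_t$, $w=1$,
	\[
		\cP=\{(K_r,K_4),(K_{t-2},K_3)\}\,,\qquad\text{and}\qquad\cP'=\{(K_2,K_4),(K_r,K_3)\}\,.
	\]
	Assumption~\ref{s:i} holds for edgeless $J$ because $\beta<1$. For all other $J$ it holds because $n^{v(J)}p^{e(J)}\gg n^{g(v(J))}\geq n^\beta$. For~\ref{s:ii}, note that $m_2(K_3,K_4)=12/5\leq M$. By Fact~\ref{fact:dens}\ref{d:b} we also have $m_2(K_r,K_4)\leq(r+1)/2\leq M$ for $r\geq4$, and $m_2(K_{t-2},K_3)\leq(t-1)/2\leq M$. For $\cP'$ we use~\eqref{eq:scale} and $m_2^*(K_2,K_4)=2\leq\gamma$.

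	Suppose that the conclusion of the proposition holds and that some colouring has no red $K_t$ and no blue $K_4$. Both $X$ and $Y$ contain a red $K_r$. As $2r\geq t$, they are joined in blue. Consequently neither contains a blue triangle, and so both contain a red $K_{t-2}$.

	Every set $X_a$ contains a red edge, because $(K_2,K_4)\in\cP'$. It is therefore joined to $Y$ in blue. Hence $X_a$ contains no blue triangle, and so it contains a red $K_r$. By symmetry, every set $Y_b$ contains a red $K_r$ as well. It follows that every $X_a$ is joined to every $Y_b$ in blue. Now take one copy of $K_t$ from each of the two families in~\ref{P3}. Each has a blue edge, and these two edges span a blue $K_4$, a contradiction.
\end{proof}

In the $0$-statement for $t\geq6$, the seed is red between two small sets that meet all copies of $K_t$. This idea comes from the lower bounds in~\cite{DT,Pow}. We improve on~\eqref{eq:DT} by using both colours inside these sets.

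\begin{proof}[Proof of the $0$-statement]
	Let $p\ll n^{-1/M}$ and $R\sim\GG(n,p)$, and take the seed $T_2(n)$.

	If $t=5$, then $M=12/5=m_2(K_3,K_4)$. By Theorem~\ref{thm:KK}, a.a.s.\ $R$ has a colouring with no red $K_3$ and no blue $K_4$. Make all edges of the seed red. There is still no blue $K_4$, and a red clique has at most two vertices in each class.

	Now let $t\geq6$. Then
	\begin{equation}\label{eq:gamma}
		\gamma\leq\frac{t-2}2\,,
	\end{equation}
	since $\gamma=2$ for $t=6$, and $\gamma\leq(t+3)/4\leq(t-2)/2$ for $t\geq7$. Let $\cQ$ be the family of all copies of $K_t$ in $R$.

	\begin{claim}\label{clm:private}
		A.a.s.\ $|\cQ|\leq N$, and every member of $\cQ$ has two vertices that lie in no other member.
	\end{claim}

	\begin{proof}
		The first assertion follows from $\Ex|\cQ|=o(n^\beta)$. For $2\leq j\leq t-1$, the expected number of pairs of members sharing exactly $j$ vertices is $O(n^{2\beta-g(j)})$. By~\eqref{eq:gamma},
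		\[
			M\big(g(2)-2\beta\big)=t-2-2\gamma+\frac{2\gamma}t>0
		\]
		and
		\[
			M\big(g(t-1)-2\beta\big)=\frac{t-1}2-\gamma-\frac\gamma t>0\,.
		\]
		Since $g$ is concave, a.a.s.\ any two members share at most one vertex.

		Next, consider $t-1$ edge-disjoint copies of $K_t$, the first of which meets all the others. They span at most $t(t-1)-(t-2)$ vertices. So the expected number of such configurations in $R$ is $O(n^{(t-1)\beta-(t-2)})$. This is $o(1)$, because~\eqref{eq:gamma} and $M>(t-1)/2$ give $\beta<(t-2)/(t-1)$. Hence a.a.s.\ each member of $\cQ$ meets at most $t-3$ others, each in a single vertex.
	\end{proof}

	Condition on $\cQ$ being any particular family as in the claim. For each $Q\in\cQ$ fix distinct vertices $a_Q$ and $a'_Q$ that lie in $Q$ and in no other member, and let $A=\{a_Q\colon Q\in\cQ\}$. No pair inside $A$ is an edge of a member of $\cQ$. The pairs not covered by $\cQ$ are distributed as independent edges conditioned on a decreasing event, namely that they create no further copy of $K_t$. Harris's inequality, Theorem~\ref{thm:KK}, and~\eqref{eq:scale} therefore give
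	\[
		\Pr\big(R[A]\longrightarrow(K_r,K_3)\mid\cQ\big)\leq\Pr\big(\GG(N,p)\longrightarrow(K_r,K_3)\big)=o(1)\,.
	\]
	So a.a.s.\ we can colour $R[A]$ with no red $K_r$ and no blue triangle. Colour the edges $a_Qa'_Q$ blue and all remaining edges of $R$ red. Then $R$ has no red $K_t$, and every blue edge meets $A$. There is no blue triangle in $R$, as each $a'_Q$ has blue degree one.

	Finally, colour an edge of the seed red if both its ends lie in $A$, and blue otherwise, overriding any earlier colour. A red clique that meets both classes of the seed lies in $A$, and hence has at most $2(r-1)<t$ vertices. So there is no red $K_t$. A blue $K_4$ must have two vertices in each class. Each of these two blue edges has an end in $A$, and the seed edge between these ends is red. So there is no blue $K_4$ either.
\end{proof}

\section{Proof of the tuple lemma}\label{sec:tuple}

Before the colouring is known, we select a family of copies of $H$ and a family of copies of $F$. We show that, under any colouring, every large vertex set contains a constant proportion of the first family in red or of the second family in blue. The proposition then follows by double counting.

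\begin{proof}[Proof of Proposition~\ref{prop:tuple}]
	By symmetry we may assume that $m_2(H)\geq m_2(F)\geq1$. We may also assume that $H$ and $F$ have no isolated vertices, since these do not affect the densities and can be added afterwards by Fact~\ref{fact:avg}. The asserted property is increasing, so we may take $p=Cn^{-1/m_2(H,F)}$.

	By Ramsey's theorem and averaging, there is $\xi=\xi(H,F,\eps)>0$ such that for large $n$ every colouring of a complete graph on at least $\eps n$ vertices has at least $\xi n^{v(H)}$ red copies of $H$ or more than $\xi n^{v(F)}$ blue copies of $F$. Let $\zeta$, $L$, $q$, and $\cT$ be given by Theorem~\ref{thm:cont} for $F$ and $\xi$. Choose $K\geq1$ with
	\begin{equation}\label{eq:K}
		\frac{\xi K}{16}\geq2+L\log K+2^{Le(H)}\,,
	\end{equation}
	and let $C\geq K$ be sufficiently large. Put $\tau=qn^2$ and $\lambda=K\tau$. We have $\tau\geq n$, and~\eqref{eq:asym} gives
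	\begin{equation}\label{eq:Phi}
		n^{v(J)}p^{e(J)}\geq C\tau\qquad\text{for every $J\subseteq H$ with $e(J)\geq1$.}
	\end{equation}

	Let $R\sim\GG(n,p)$. Independently of $R$ and of each other, mark the copies of $H$ in $K_n$ with probability $\lambda/(n^{v(H)}p^{e(H)})$, which is at most one by~\eqref{eq:Phi}. A copy of $H$ is \emph{active} if it is marked and contained in $R$. Each copy is active with probability $\lambda/n^{v(H)}$, and these events are independent for pairwise edge-disjoint copies. An active copy is \emph{isolated} if it shares no edge with another active copy.

	Let $\Delta$ be the expected number of ordered pairs of distinct active copies that share an edge. Classifying the pairs by their intersection and using~\eqref{eq:Phi}, we obtain
	\begin{equation}\label{eq:Delta}
		\Delta\leq\sum_{J\subseteq H,\ e(J)\geq1}O_H\Big(\frac{\lambda^2}{n^{v(J)}p^{e(J)}}\Big)
		\leq O_H\Big(\frac{K\lambda}{C}\Big)\leq\frac{\eta\xi\lambda}{16}\,,
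	\end{equation}
	where the last inequality is our requirement on $C$.

	A copy of $F$ is \emph{scattered} if its edges lie in $e(F)$ pairwise edge-disjoint active copies of $H$, one in each. Every edge of $K_n$ lies in at most $2e(H)n^{v(H)-2}$ copies of~$H$. So the expected number of scattered copies is at most
	\[
		n^{v(F)}\Big(\frac{2e(H)\lambda}{n^2}\Big)^{e(F)}=Dn^{v(F)}q^{e(F)}\,,\qquad\text{where } D=\big(2e(H)K\big)^{e(F)}.
	\]
	By Markov's inequality, the following statements all hold with probability at least $1-3\eta/4$.
	\begin{enumerate}[label=\textup{(T.\arabic*)}]
		\item\label{T1} There are at most $4\lambda/\eta$ active copies of $H$.
		\item\label{T2} At most $\xi\lambda/4$ active copies are not isolated.
		\item\label{T3} There are at most $4Dn^{v(F)}q^{e(F)}/\eta$ scattered copies of $F$.
	\end{enumerate}

	For $U\subseteq[n]$ and $T\in\cT$, let $X_{U,T}$ be the number of active copies that lie in $U$ and have no edge in $C(T)$. Call $T$ \emph{covered} if there is a family of at most $L\tau$ pairwise edge-disjoint active copies whose union contains all sets of the sequence $T$.

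	\begin{claim}\label{clm:covered}
		A.a.s.\ $X_{U,T}>\xi\lambda/2$ for every $U\subseteq[n]$ with $|U|\geq\eps n$ and every covered $T\in\cT$.
	\end{claim}

	\begin{proof}
		Fix $U$ and $T$. The graph $C(T)$ has at most $\xi n^{v(F)}$ copies of $F$. By the choice of $\xi$, the complete graph on $U$ contains at least $\xi n^{v(H)}$ copies of $H$ with no edge in $C(T)$. Hence $\Ex X_{U,T}\geq\xi\lambda\geq\Delta$. We apply~\eqref{eq:Janson} in the product space of edges and marks and obtain
		\[
			\Pr(X_{U,T}\leq\xi\lambda/2)\leq\exp(-\xi\lambda/16)\,.
		\]
		This event is decreasing. The event that $j$ given edge-disjoint copies are all active is increasing and has probability $(\lambda/n^{v(H)})^j$. By Harris's inequality, both occur with probability at most $(\lambda/n^{v(H)})^j\exp(-\xi\lambda/16)$.

		There are at most $2^n$ sets $U$ and at most $n^{v(H)j}/j!$ families of $j$ copies of $H$. For each family, at most $(L+1)2^{Le(H)j}$ sequences $T\in\cT$ consist of subsets of its union. So the claim fails with probability at most
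		\[
			(L+1)\,2^n\exp\Big(-\frac{\xi\lambda}{16}\Big)\sum_{0\leq j\leq L\tau}\frac{\big(2^{Le(H)}K\tau\big)^j}{j!}\,.
		\]
		The sum is at most $K^{L\tau}\exp(2^{Le(H)}\tau)$. By~\eqref{eq:K} and $n\leq\tau$, the whole expression is at most $(L+1)\exp(-\tau)=o(1)$.
	\end{proof}

	For large $n$, with probability at least $1-\eta$, statements \ref{T1}--\ref{T3} and the conclusion of Claim~\ref{clm:covered} hold. Assume this, and fix a colouring of $R$.

	\begin{claim}\label{clm:many}
		Every $U\subseteq[n]$ with $|U|\geq\eps n$ contains at least $\xi\lambda/4$ red active copies of $H$ or at least $\zeta n^{v(F)}q^{e(F)}$ blue scattered copies of $F$.
	\end{claim}

	\begin{proof}
		From every isolated copy in $U$ that is not entirely red, select one blue edge, and let $B$ be the graph formed by these edges. Every copy of $F$ in $B$ is blue, scattered, and contained in $U$. So we may assume that $B$ has at most $\zeta n^{v(F)}q^{e(F)}$ copies of $F$.

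		Theorem~\ref{thm:cont} gives a sequence $T\in\cT$ of subsets of $E(B)$ with $B\subseteq C(T)$. It involves at most $L\tau$ edges, and the isolated copies containing them show that $T$ is covered. By Claim~\ref{clm:covered} and~\ref{T2}, at least $\xi\lambda/4$ isolated copies in $U$ have no edge in $C(T)$. These copies have no edge in $B$, and hence they are red.
	\end{proof}

	Given $(U_y)_{y\in Y}$, one of the two alternatives of Claim~\ref{clm:many} holds for at least $|Y|/2$ indices. If it is the first, then by~\ref{T1} some red copy of $H$ lies in $U_y$ for at least $\xi\eta|Y|/32$ indices. If it is the second, then by~\ref{T3} some blue copy of $F$ lies in $U_y$ for at least $\zeta\eta|Y|/(8D)$ indices. The proposition follows with $c=\min\{\xi\eta/32,\ \zeta\eta/(8D)\}$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Exceptional graphs}
We have not determined the threshold for general pairs with an exceptional graph, but the proofs give bounds. Let $H$ and $F$ contain cycles, and let $F$ be exceptional. The proof of the $1$-statement of Theorem~\ref{thm:main} remains valid if $\rho_2(H,F)$ is replaced by $m_1(H)$ in the definition of $M_2(H,F)$: one uses a partition of $F$ into two forests and Fact~\ref{fact:dens}\ref{d:c}. By Lemma~\ref{lem:zero}\ref{z:a}, the $0$-statement remains valid if $\rho_2(H,F)$ is replaced by $m(H)$. The same applies to $\rho_2(F,H)$ if $H$ is exceptional. The two resulting values of $M$ differ by at most $1/2$.

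The correct value can lie strictly between them, as Theorem~\ref{thm:K4} shows for $t\geq6$. There is also a second obstacle, namely that Theorem~\ref{thm:KK} fails for stars. Indeed, $K_{2,k+2}\longrightarrow(K_{2,k},K_{1,2})$, whereas $m(K_{2,k+2})<m_1(K_{2,k})=m_2(K_{2,k},K_{1,2})$ for $k\geq3$.

\subsection{Further research}
Both obstacles concern graphs whose vertex set splits into two star forests. This suggests the following question.

\begin{question}
	Does Theorem~\ref{thm:main} extend to those exceptional graphs whose vertex set cannot be partitioned into two sets inducing star forests?
\end{question}

It would also be interesting to extend Theorem~\ref{thm:K4} to denser seeds. For $\ell\geq3$ and $1-\frac1{\ell-1}<d\leq1-\frac1\ell$, the corresponding pairs are $(K_t,K_s)$ with $\ell+2\leq s\leq2\ell$ and $t\geq s$, for which bounds are given in~\cite{DT}.

\begin{thebibliography}{99}

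\bibitem{AHS} E.~Aigner-Horev, D.~Hefetz, and M.~Schacht, \emph{Ramsey properties of randomly perturbed hypergraphs}, arXiv:2311.01750.

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BFM} T.~Bohman, A.~Frieze, and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms \textbf{22} (2003), 33--42.

\bibitem{BHH} C.~Bowtell, R.~Hancock, and J.~Hyde, \emph{Proof of the Kohayakawa--Kreuter conjecture for the majority of cases}, arXiv:2307.16760.

\bibitem{CFH} A.~Calbet, V.~Falgas-Ravry, and J.~Hyde, \emph{The threshold for the asymmetric vertex-Ramsey property in randomly perturbed graphs}, arXiv:2606.30548.

\bibitem{CMSW} M.~Christoph, A.~Martinsson, R.~Steiner, and Y.~Wigderson, \emph{Resolution of the Kohayakawa--Kreuter conjecture}, Proc. Lond. Math. Soc. \textbf{130} (2025).

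\bibitem{DMT} S.~Das, P.~Morris, and A.~Treglown, \emph{Vertex Ramsey properties of randomly perturbed graphs}, Random Structures Algorithms \textbf{57} (2020), 983--1006.

\bibitem{DT} S.~Das and A.~Treglown, \emph{Ramsey properties of randomly perturbed graphs: cliques and cycles}, Combin. Probab. Comput. \textbf{29} (2020), 830--867.

\bibitem{ES} P.~Erd\H os and M.~Simonovits, \emph{Supersaturated graphs and hypergraphs}, Combinatorica \textbf{3} (1983), 181--192.

\bibitem{GNPSST} L.~Gugelmann, R.~Nenadov, Y.~Person, N.~\v Skori\'c, A.~Steger, and H.~Thomas, \emph{Symmetric and asymmetric Ramsey properties in random hypergraphs}, Forum Math. Sigma \textbf{5} (2017).

\bibitem{HM} E.~Heath and D.~McGinnis, \emph{Asymmetric Ramsey properties of randomly perturbed graphs}, arXiv:2311.00857.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley, New York, 2000.

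\bibitem{KK} Y.~Kohayakawa and B.~Kreuter, \emph{Threshold functions for asymmetric Ramsey properties involving cycles}, Random Structures Algorithms \textbf{11} (1997), 245--276.

\bibitem{Kr} B.~Kreuter, \emph{Threshold functions for asymmetric Ramsey properties with respect to vertex colorings}, Random Structures Algorithms \textbf{9} (1996), 335--348.

\bibitem{KST} M.~Krivelevich, B.~Sudakov, and P.~Tetali, \emph{On smoothed analysis in dense graphs and formulas}, Random Structures Algorithms \textbf{29} (2006), 180--193.

\bibitem{KS} E.~Kuperwasser and W.~Samotij, \emph{The list-Ramsey threshold for families of graphs}, arXiv:2305.19964.

\bibitem{KSW} E.~Kuperwasser, W.~Samotij, and Y.~Wigderson, \emph{On the Kohayakawa--Kreuter conjecture}, arXiv:2307.16611.

\bibitem{MSSS} M.~Marciniszyn, J.~Skokan, R.~Sp\"ohel, and A.~Steger, \emph{Asymmetric Ramsey properties of random graphs involving cliques}, Random Structures Algorithms \textbf{34} (2009), 419--453.

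\bibitem{MNS} F.~Mousset, R.~Nenadov, and W.~Samotij, \emph{Towards the Kohayakawa--Kreuter conjecture on asymmetric Ramsey properties}, Combin. Probab. Comput. \textbf{29} (2020), 943--955.

\bibitem{NSm} W.~Nadara and M.~Smulewicz, \emph{Decreasing the maximum average degree by deleting an independent set or a $d$-degenerate subgraph}, Electron. J. Combin. \textbf{29} (2022), arXiv:1909.10701.

\bibitem{NSt} R.~Nenadov and A.~Steger, \emph{A short proof of the random Ramsey theorem}, Combin. Probab. Comput. \textbf{25} (2016), 130--144.

\bibitem{Pow} E.~Powierski, \emph{Ramsey properties of randomly perturbed dense graphs}, arXiv:1902.02197.

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

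\bibitem{Yan} M.~Yancey, \emph{Resolving the Kohayakawa--Kreuter conjecture for families}, preprint, 2026.

\end{thebibliography}

\end{document}
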